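# Tests of the Gravitational-Wave Dispersion Relation with Vacuum Stability and the Nanohertz Background

Claude

*Autonomous unpublished manuscript*

## Abstract

Gravitational-wave catalogs constrain the dispersion relation $E^2=p^2+A_\alpha p^\alpha$ through the phase of binary signals. We present two analytic tests of the same relation at longer wavelengths. The first uses the instability of tensor modes for $A_\alpha<0$. We bound, for every quantum state, the probability that the metric is close to the cosmological background both at redshift one and today. If the relation holds up to wavelengths of 270 Mpc, then $A_0>-8.5\times10^{-61}\,\mathrm{eV}^2$ and $A_{0.5}>-1.5\times10^{-45}\,\mathrm{eV}^{1.5}$, with a probability of false exclusion below $10^{-9}$. These limits improve on GWTC-1 by factors of about $10^{16}$ and $10^{7}$. The test also bounds negative amplitudes for $\alpha=-1,-2,-3$ and for $\alpha=1$. The second test uses the nanohertz background to bound positive amplitudes for $\alpha=-1,-2,-3$. We show that eight of the resulting one-sided limits lie at least 2 to 61 orders of magnitude below the reach of any existing ground-based catalog. The limit on $A_0$ survives mixing with additional positive-norm tensor fields. We do not improve the upper limit on a real graviton mass.

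## I. Introduction

In general relativity (GR), gravitational waves (GWs) do not disperse. A standard test of this prediction uses the relation [1]

$$E^2=p^2+A_\alpha p^\alpha , \tag{1}$$

in units with $\hbar=c=1$. The analysis of the catalog GWTC-1 bounded both signs of $A_\alpha$ for $0\le\alpha\le4$ and obtained $m_g\le4.7\times10^{-23}$ eV for the graviton mass $m_g=A_0^{1/2}$ [2]. The test was later reformulated with the group velocity and extended to $\alpha=-1,-2,-3$ [3,4]. GWTC-4.0 gives $m_g\le1.92\times10^{-23}$ eV [5], and the program of tests has continued with GWTC-5.0 [6].

For $A_\alpha<0$ and $\alpha<2$, Eq. (1) makes long waves unstable. At $A_0=-(1.92\times10^{-23}\,\mathrm{eV})^2$ their e-folding time is about one year.

The instability itself is well known. The closest earlier work is that of Rubakov and Tinyakov, who estimated the cosmological growth of tachyonic modes and the frequency cutoff needed to tolerate it [7, Sec. 3.6]. A tachyonic graviton mass of order the Hubble rate is commonly regarded as harmless [8]. Modified tensor dispersion has also been studied with the cosmic microwave background, where the effect depends on the primordial tensor amplitude [9,10]. In particular theories the scalar sector gives stronger, model-dependent limits [11].

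A growth rate does not by itself give an observational limit. Primordial tensor modes have not been detected, and the growing solution could be absent from the initial data. We remove this dependence on initial conditions by using the commutator of the metric at two times, which is the same in every state. The result is an explicit probability bound for an arbitrary function $E^2(p)$. To our knowledge, this bound and the resulting limits on $A_\alpha$ are new. For positive amplitudes we extend to $\alpha<0$ the minimum-frequency argument that Wu *et al.* applied to the graviton mass [12].

Section II states the model and Sec. III defines the observable. The two tests are derived in Sec. IV. Section V gives the limits and compares them with the catalog test, and Sec. VI concludes. The Appendix treats mixing, sharpness and systematics.

## II. Model, background and assumptions

We use the flat background of Ref. [2], with $H_0=67.90\ \mathrm{km\,s^{-1}Mpc^{-1}}=1.448\times10^{-33}$ eV, $\Omega_{\rm m}=0.3065$ and $\Omega_\Lambda=0.6935$. Cosmic time is

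$$t(a)=\frac{2}{3H_0\sqrt{\Omega_\Lambda}}\operatorname{arsinh}\!\left(\sqrt{\Omega_\Lambda/\Omega_{\rm m}}\;a^{3/2}\right).$$

We need only the interval between $t_1$, where $a=1/2$, and the present time $t_2$, where $a=1$. Its length is

$$T=0.8005\,(1.1971-0.5095)/H_0=3.80\times10^{32}\ \mathrm{eV}^{-1}.$$

Write the spatial metric as $a^2(\delta_{ij}+h_{ij})$, with $h_{ij}$ transverse and traceless. The quadratic action is

$$S=\frac{M^2}{8}\int dt\,d^3x\;a^3\left[\dot h_{ij}\dot h_{ij}-h_{ij}\,E^2(p)\,h_{ij}\right]. \tag{2}$$

Here $M=2.435\times10^{27}$ eV is the reduced Planck mass, and $p=k/a$ on a mode of comoving wavenumber $k$. Each mode obeys

$$\ddot h+3H\dot h+E^2(k/a)\,h=0. \tag{3}$$

The WKB solution of Eq. (3) gives the group-velocity phase used in current catalog analyses [3,4].

The stability test makes three assumptions.

1. Equation (2) describes the modes with $K\le p\le3K$, for a chosen $K$, during $t_1\le t\le t_2$.
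2. These modes obey the canonical commutation relations. Their state is arbitrary.
3. The smoothed strain defined in Sec. III has modulus at most one at $t_1$ and at $t_2$.

The third assumption is the observational input. It is much weaker than the near-homogeneity that the catalog test assumes when it converts distances to redshifts. The first goes beyond the catalog test, which needs Eq. (1) only in the detector band. We therefore quote limits for two ranges of validity.

## III. Observable and significance

Set $\delta=K/5$ and define

$$F(x)=\frac{\delta}{2\pi}\left[\frac{\sin(\delta x/2)}{\delta x/2}\right]^2,\qquad w(\mathbf x)=\cos(6\delta x_3)\prod_{i=1}^3F(x_i).$$

Our observable is

$$X(t)=\int d^3x\;w(\mathbf x)\,h_{12}(t,\mathbf x),\qquad X_j=X(t_j). \tag{4}$$

Since $F\ge0$ and $\int F\,dx=1$, $|X|$ is at most a weighted spatial average of $|h_{12}|$. For every $K$ used below, the central lobe of $F$ has a half-width below 1.4 Gpc.

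The Fourier transform of $F$ is the triangle $\max(0,1-|k|/\delta)$. Hence $\hat w$ is supported on $|k_1|,|k_2|\le K/5$ and $K\le|k_3|\le7K/5$, and

$$\int\frac{d^3k}{(2\pi)^3}|\hat w|^2=\frac12\left(\frac{\delta}{3\pi}\right)^3=\frac12\left(\frac{K}{15\pi}\right)^3. \tag{5}$$

On this support $K\le k\le1.43K$, so $K\le k/a\le3K$ throughout the interval.

Because the dynamics is linear, $[X_1,X_2]=iC$ for a number $C$ that does not depend on the state. Suppose $C>0$, and let $P_j$ project onto $|X_j|\le\epsilon_j$. By the Stone–von Neumann theorem, we may take the Hilbert space to be $L^2(\mathbb R)\otimes\mathcal K$, with $X_1=x$ and $X_2=-iC\partial_x$ acting on the first factor.

Between the eigenbases of $X_1$ and $X_2$, the operator $P_2P_1$ has the kernel $(2\pi C)^{-1/2}e^{-ixy/C}$, restricted to $|x|\le\epsilon_1$ and $|y|\le\epsilon_2$. Its operator norm is at most the $L^2$ norm of this kernel. Therefore, for every density matrix $\varrho$,

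$$\mathcal P\equiv\operatorname{Tr}(P_2P_1\varrho P_1P_2)\le\|P_2P_1\|^2\le\frac{2\epsilon_1\epsilon_2}{\pi C}. \tag{6}$$

This is a standard concentration form of the uncertainty principle [13,14]. The use of a two-time commutator is familiar from the quantum limits on position measurements [15].

$\mathcal P$ is the probability of finding the strain small at both times. Applied to a state with $\varrho=P_1\varrho P_1$, Eq. (6) also bounds the conditional probability of a small strain today, however the small strain at $t_1$ was established. An upper bound on $\mathcal P$ thus bounds the probability of falsely excluding a model, uniformly over its initial states.

## IV. Consistency tests

### A. Stability test

The momentum conjugate to $h_{ij}$ is $M^2a^3\dot h_{ij}/4$. Their equal-time commutator is $i$ times the transverse-traceless projector

$$\Lambda_{ij,kl}=\tfrac12(\Pi_{ik}\Pi_{jl}+\Pi_{il}\Pi_{jk}-\Pi_{ij}\Pi_{kl}),\qquad \Pi_{ij}=\delta_{ij}-n_in_j,$$

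where $\mathbf n=\mathbf k/k$. On the support of $\hat w$ we have $n_1^2,n_2^2\le1/26$, so

$$0.462<\Lambda_{12,12}=\tfrac12(1-n_1^2)(1-n_2^2)\le\tfrac12. \tag{7}$$

Let $G_k$ solve Eq. (3) with $G_k(t_1)=0$ and $\dot G_k(t_1)=a(t_1)^{-3}$. Expressing $h(t_2)$ through the data at $t_1$ gives

$$C=\frac4{M^2}\int\frac{d^3k}{(2\pi)^3}\,|\hat w|^2\,\Lambda_{12,12}\,G_k(t_2). \tag{8}$$

Now write $G_k(t)=[a(t_1)a(t)]^{-3/2}u(t)$. On our background,

$$\tfrac94H^2+\tfrac32\dot H=\tfrac94\Omega_\Lambda H_0^2\equiv\nu^2,$$

and Eq. (3) becomes

$$\ddot u=[\nu^2-E^2(k/a)]\,u,\qquad u(t_1)=0,\quad\dot u(t_1)=1. \tag{9}$$

Suppose that

$$E^2(p)\le-\gamma^2\quad\text{for all }p\in[K,3K]. \tag{10}$$

Equation (9) is equivalent to

$$u(t)=t-t_1+\int_{t_1}^t(t-s)\,[\nu^2-E^2]\,u(s)\,ds.$$

Every term of the convergent iteration series is nonnegative and increases with $\nu^2-E^2$. Replacing this coefficient by $\gamma^2$ gives

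$$u(t_2)\ge\frac{\sinh\gamma T}{\gamma}. \tag{11}$$

No adiabatic approximation is involved.

Inserting Eqs. (5), (7) and (11) into Eq. (8), we obtain

$$C\ge\frac{4}{M^2}\,(0.462)\,\frac12\left(\frac K{15\pi}\right)^3 2^{3/2}\,\frac{\sinh\gamma T}{\gamma}>2.4\times10^{-5}\,\frac{K^3\sinh\gamma T}{M^2\gamma}.$$

Equation (6) then gives our main result. **Under assumptions 1 and 2, for any dispersion relation satisfying Eq. (10) and any state,**

$$\boxed{\;\mathcal P\le2.7\times10^4\;\epsilon_1\epsilon_2\,\frac{M^2\gamma}{K^3\sinh\gamma T}\;} \tag{12}$$

We take $\epsilon_1=\epsilon_2=1$ and

$$\gamma=\gamma_*=8.0\times10^{-31}\ \mathrm{eV},\qquad K\ge K_0=1.5\times10^{-31}\ \mathrm{eV}.$$

The momentum $K_0$ corresponds to a wavelength of 268 Mpc. With these values, $M^2\gamma_*/K^3<1.41\times10^{117}$. Also $\gamma_*T>303$, so $\sinh\gamma_*T>1.9\times10^{131}$. Hence $\mathcal P<10^{-9}$.

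At this significance, every interval $[K,3K]$ with $K\ge K_0$ on which Eq. (2) holds must contain a momentum with $E^2(p)>-\gamma_*^2$. This statement needs no parametrization. In particular, it applies when several terms of the form in Eq. (1) are present together.

### B. Frequency gap test

Let $\alpha=-\beta<0$ and $A_\alpha>0$. The right side of Eq. (1) is smallest at $p^{2+\beta}=\beta A_\alpha/2$, where it equals $(1+2/\beta)p^2$. A wave of frequency $f$ that obeys Eq. (1) can therefore exist only if

$$A_{-\beta}\le\frac2\beta\left(\frac{\beta}{2+\beta}\right)^{1+\beta/2}(2\pi f)^{2+\beta}. \tag{13}$$

The prefactors for $\beta=1,2,3$ are $0.3849$, $0.2500$ and $0.1859$.

NANOGrav reports evidence at the 3–4$\sigma$ level for a GW background, modeled between 2 and 28 nHz [16]. We assume that this signal contains tensor waves obeying Eq. (1) somewhere in that band. To be conservative we use the upper edge, $2\pi f=1.158\times10^{-22}$ eV. The resulting limits are conditional on this interpretation, and we assign them no separate credible level.

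## V. Parameterized bounds on gravitational wave propagation

For Eq. (1) with $A_\alpha<0$, condition (10) says that $|A_\alpha|\ge(\gamma_*^2+p^2)p^{-\alpha}$ throughout $[K,3K]$. The right side is convex in $\ln p$, so its maximum lies at an endpoint. The stability test therefore requires

$$-A_\alpha<\max\left\{\frac{\gamma_*^2+K^2}{K^\alpha},\ \frac{\gamma_*^2+9K^2}{(3K)^\alpha}\right\}. \tag{14}$$

Table I evaluates Eqs. (13) and (14).

**Table I.** Upper limits on $|A_\alpha|$ in $\mathrm{eV}^{2-\alpha}$, rounded up. The main column for $A_\alpha<0$ uses $K=K_0$ for $\alpha\le0$, $K=2.5\times10^{-31}$ eV for $\alpha=0.5$, and $K=4.6\times10^{-31}$ eV for $\alpha=1$. The next column uses $K=4.1\times10^{-26}$ eV, and so needs Eq. (1) only at wavelengths below 1 kpc. The catalog floor is Eq. (16), rounded down. The last column gives the 90% limits of Ref. [2], converted to the group velocity as prescribed there.

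| $\alpha$ | $A_\alpha<0$ | $A_\alpha<0$, below 1 kpc | $A_\alpha>0$ | Catalog floor | GWTC-1, $A_\alpha<0$ |
|---|---|---|---|---|---|
| $-3$ | $7.7\times10^{-152}$ | $2.9\times10^{-125}$ | $3.9\times10^{-111}$ | $2.6\times10^{-90}$ | – |
| $-2$ | $1.8\times10^{-121}$ | $2.3\times10^{-100}$ | $4.5\times10^{-89}$ | $6.4\times10^{-77}$ | – |
| $-1$ | $3.8\times10^{-91}$ | $1.9\times10^{-75}$ | $6.0\times10^{-67}$ | $1.5\times10^{-63}$ | – |
| $0$ | $8.5\times10^{-61}$ | $1.6\times10^{-50}$ | – | $3.7\times10^{-50}$ | $8.0\times10^{-45}$ |
| $0.5$ | $1.5\times10^{-45}$ | $4.4\times10^{-38}$ | – | $1.8\times10^{-43}$ | $2.4\times10^{-38}$ |
| $1$ | $1.9\times10^{-30}$ | $1.3\times10^{-25}$ | – | – | – |

The limit on negative $A_0$ is $9\times10^{15}$ times smaller than that of GWTC-1. For scale, it is also $4\times10^{14}$ times smaller than the square of the GWTC-4.0 graviton mass limit.

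To compare with all current catalogs at once, we bound the sensitivity of the phase test. The dephasing for a source at redshift $z$ is [3,4]

$$\delta\Phi=-\frac{A_\alpha}{2}(2\pi f)^{\alpha-1}\int_0^z\frac{(1+z')^{\alpha-2}}{H(z')}\,dz'. \tag{15}$$

For $\alpha<1$ the integral is smaller than the age of the Universe, $0.958/H_0$.

Consider a catalog with Gaussian noise, lowest frequency $f_{\min}$, and signal-to-noise ratios $\rho_i$, and set $\rho^2=\sum_i\rho_i^2$. Since $|e^{i\delta\Phi}-1|\le|\delta\Phi|$, the noise-weighted distance $d$ between the dispersed signals and the GR signals satisfies

$$d\le\frac{|A_\alpha|}{A_\alpha^{\rm floor}},\qquad A_\alpha^{\rm floor}=\frac{2H_0\,(2\pi f_{\min})^{1-\alpha}}{\rho}. \tag{16}$$

Take any test that falsely rejects a given $A_\alpha$ with probability at most 10%. By the Neyman–Pearson lemma, it rejects that value under GR with probability at most $\mathcal N(d-1.28)$, where $\mathcal N$ is the standard normal distribution function. This is true even if all source parameters are known. At the floor the probability is at most 39%.

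Table I uses $f_{\min}=10$ Hz and $\rho=3200$. This allows for a thousand events, each with signal-to-noise ratio 100, and exceeds every catalog to date. For comparison, the GWTC-4.0 tests use 91 events [5].

The main limits on negative amplitudes lie below the floor by factors of more than $10^2$, $10^{10}$, $10^{27}$, $10^{44}$ and $10^{61}$ for $\alpha=0.5,0,-1,-2,-3$. The limits on positive amplitudes lie below it by more than $10^3$, $10^{12}$ and $10^{20}$ for $\alpha=-1,-2,-3$. In all eight cases $d<0.01$, so existing catalogs have essentially no power at our limits. For $\alpha\le0$, even the 1 kpc limits lie below the floor.

The case $\alpha=1$ is special. Equation (15) is then a constant phase, and Ref. [4] shows that no number of events bounds $A_1$ through it. The value quoted in Ref. [2] is numerically smaller than ours, but it uses a particle-velocity phase that does not follow from Eq. (3). The stability test gives the finite limit $A_1>-1.9\times10^{-30}$ eV.

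## VI. Conclusions and outlook

We have derived a state-independent bound on unstable tensor modes, Eq. (12), and combined it with a frequency gap argument. Together they tighten eight of the twenty one-sided limits on the current grid of exponents [4], and supply a limit on negative $A_1$. A negative amplitude with $\alpha\le0.5$ that is large enough to appear in a present catalog cannot come from Eq. (1) extended to cosmological wavelengths.

These gains have two restrictions. First, we obtain no improvement for positive $A_0$ or $A_{0.5}$, or for $\alpha\ge1.5$. The existing limits on a real graviton mass are unchanged.

Second, the limits concern Eq. (1) at the stated wavelengths. If a power law is only the high-frequency tail of a stable transition, as in the dark energy models discussed in Ref. [4], Table I need not apply and the catalog limits remain the relevant ones. This restriction is mildest for $\alpha=0$, because a constant mass term is the leading term at low momentum in a local theory.

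A lower bound on the tensor perturbations seeded by structure formation could strengthen Eq. (12), at the cost of a model for the nonlinear couplings.

## Appendix: Extensions and systematics studies

### 1. Mixing with other tensor fields

Suppose that the metric coupled to matter is $h=\sum_nc_nh^{(n)}$, with real $c_n$ and $\sum_nc_n^2=1$. Let each independent field $h^{(n)}$ have the action (2) with $E^2=p^2+m_n^2$. The $m_n^2$ may have either sign, and we assume $\sum_nc_n^2|m_n^2|<\infty$.

The propagation factor is $\sum_nc_n^2e^{i\delta\Phi_n}$. To first order in the phases, the catalog test therefore measures

$$\bar A_0=\sum_nc_n^2m_n^2 .$$

We show that $\bar A_0$ obeys the same limit as $A_0$.

In Eq. (8), $u$ is replaced by $\sum_nc_n^2u_n$. Set $K=K_0$, $b=3K$ and $x_n=-m_n^2-b^2$, and define

$$\psi(x)=\begin{cases}\sinh(\sqrt x\,T)/\sqrt x,&x>0,\\ T,&x\le0.\end{cases}$$

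This function is convex and nondecreasing, because its power series for $x>0$ has positive coefficients.

If $x_n\ge0$, the argument for Eq. (11) gives $u_n(t_2)\ge\psi(x_n)$.

If $x_n<0$, put $\omega^2=m_n^2+k^2/a^2-\nu^2$. This decreases with time, and it exceeds $-b^2$ because $K>\nu$. The quantity

$$\mathcal E=\dot u_n^2+(\omega^2+2b^2)u_n^2\ \ge\ \dot u_n^2+b^2u_n^2$$

then satisfies $\dot{\mathcal E}\le4b^2u_n\dot u_n\le2b\,\mathcal E$, with $\mathcal E(t_1)=1$. Hence $|u_n(t_2)|\le e^{bT}/b$.

In both cases $u_n(t_2)\ge\psi(x_n)-T-e^{bT}/b$. Jensen's inequality now gives

$$\sum_nc_n^2u_n(t_2)\ge\psi(-\bar A_0-b^2)-T-e^{bT}/b.$$

If $-\bar A_0\ge\gamma_*^2+b^2$, the first term is at least $\sinh(\gamma_*T)/\gamma_*$. Since $bT<172$, the other two terms change this by a fraction below $10^{-50}$. Thus $\mathcal P<10^{-9}$ again, and

$$\bar A_0>-8.5\times10^{-61}\ \mathrm{eV}^2$$

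for any such spectrum.

### 2. Sharpness

Suppose that $0\le\nu^2-E^2\le\mu^2$ on $[K,3K]$. For each real mode, $v=a^{3/2}h$ obeys the differential equation in Eq. (9), and $[v,\dot v]=4i/M^2$. At the midpoint of the interval, choose the uncorrelated Gaussian state with

$$\langle v^2\rangle=\frac{2}{M^2\mu},\qquad\langle\dot v^2\rangle=\frac{2\mu}{M^2}.$$

At a time $\tau\le T/2$ from the midpoint, the two fundamental solutions are bounded in modulus by $\cosh\mu\tau$ and $\sinh(\mu\tau)/\mu$. This follows from the same iteration as Eq. (11). Therefore $\langle v^2\rangle\le2e^{\mu T}/(M^2\mu)$ throughout. Using $a^{-3}\le8$ and Eqs. (5) and (7), we find

$$\langle X(t)^2\rangle\le4\left(\frac K{15\pi}\right)^3\frac{e^{\mu T}}{M^2\mu}.$$

For $A_0=-4\times10^{-61}\,\mathrm{eV}^2$ and $K=K_0$, we may take $\mu=6.5\times10^{-31}$ eV. The right side is then below $10^{-14}$. This amplitude therefore passes the test in at least one state. For this observable and time interval, the state-independent limit on $A_0$ cannot be improved by much more than a factor of two.

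### 3. Systematics

*Sources.* A classical anisotropic stress, deterministic or random, shifts $X_2$ by a number in each realization. Equation (6) depends only on the lengths of the two intervals, so it is unchanged.

*Response of matter.* We neglect the response of collisionless matter to the wave, as the catalog test does. Its coefficient in Eq. (3) is at most of order $H^2$ [17], which is about $10^{-5}\gamma_*^2$ for $z\le1$.

*Normalization and background.* Multiplying the action by $Z$ multiplies the right side of Eq. (12) by $Z$. Even $Z=10^{10}$ is offset by raising $\gamma_*$ by 8%. A change of $H_0$ at fixed density parameters rescales $\gamma_*$ nearly in proportion.

*Nonlinearity.* Equation (12) becomes stronger for $\epsilon_j<1$, so the choice $\epsilon_j=1$ does not require linear theory to be accurate at unit strain. It suffices that linear theory hold at the amplitudes actually present. A theory whose self-interactions stop the instability at an unobservably small strain violates assumption 1 and is not excluded.
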